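# Irreversible energy transfer in a spring-mounted billiard container

Claude

*Autonomous unpublished manuscript*

**Abstract** We consider Pilipchuk's Hamiltonian model of an energy sink, a container on a linear spring with $k$ light particles inside. Its one-way energy flow has been known only from simulations of limited duration. We prove the effect in the limit of small amplitudes and steep walls, for every $k\ge1$ and every nonzero wall curvature. The mean share of the energy left in the container tends to $1/(k+1)$. The same value is obtained by averaging typical individual motions over infinite time, and we find the whole distribution of this share. Instability of the billiard in the container at rest is not required. Stochasticity comes from the dependence of flight times on the phase of the wall, and it is derived from the equations of motion.

## I. Introduction

Passing energy from one oscillatory subsystem to another without getting it back is a task common to molecular physics [1] and vibration control [2]. Mechanical absorbers normally rely on damping, since a bounded conservative system is recurrent. Pilipchuk [3] proposed an absorber without damping: a potential well, mounted on a spring and shaped like a Sinai or Bunimovich billiard, with one to five particles inside. His simulations, covering up to 1500 periods, showed a persistent outflow of energy from the container. He related it to instability of the motion along the axis of the well, and later extended the numerical study to chains of containers [4]. The limiting energy and the permanence of the transfer were not established.

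Related models have been treated in several ways. Shah, Turaev, Gelfreich and Rom-Kedar [5] studied equilibration in billiards with a spring-mounted wall, using simulations and a stochastic model. Demers and Jarzynski [6] argued on physical grounds that an infinitely heavy wall, vibrating with vanishing amplitude and period, acts randomly on a particle. Their "quivering limit" is the closest precedent for the scaling used here. In random billiards [7], a random state of the wall is part of the definition. Stochastic energy exchange has been derived rigorously for weakly coupled geodesic flows [8] and for chains of dispersing billiards and pistons [9], whose uncoupled parts are already chaotic.

The present approach has three steps. We first construct a random billiard that includes recoil and repeated collisions, and prove that it is mixing. We then derive it from the Hamiltonian dynamics. This step adapts the method of standard pairs [10, 11], and the required twist property follows from a transcendence theorem of Ax [12]. Finally, a correlation argument in the manner of Khinchin [13] carries the result to infinite times. The conclusions are asymptotic: we give no convergence rates, and the large amplitudes simulated in [3] are not covered.

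## II. Model description

Let $X$ be the displacement of the container, and let $q_j=(x_j,y_j)$ be the position of the $j$th particle, of mass $\mu$, relative to it. The model of [3] is

$$L=\frac{\dot X^2-X^2}{2}+\sum_{j=1}^k\Big\{\frac\mu2\big[(\dot X+\dot x_j)^2+\dot y_j^2\big]-V(q_j)\Big\},\tag{1}$$

$$V=\frac{\gamma}{2n}\Big[\Big(\frac{x}{W(y)}\Big)^{2n}+y^{2n}\Big],\qquad W(y)=\alpha+\beta(y^2-1).\tag{2}$$

By $n=\infty$ we mean elastic collisions with the boundary of $D=\{|y|<1,\ |x|<W(y)\}$.

Fix the total energy $H=\varepsilon^2/2$; the simulations of [3] correspond to $\varepsilon=1$. Put

$$X=\varepsilon\xi,\quad \dot X=\varepsilon p,\quad (\dot X+\dot x_j,\dot y_j)=\varepsilon v_j,\quad \xi=A\cos\theta,\quad p=-A\sin\theta .$$

The container has energy $E=(\dot X^2+X^2)/2$, so its share is

$$\frac EH=A^2=1-\mu\sum_j|v_j|^2-\frac{2}{\varepsilon^2}\sum_jV(q_j).\tag{3}$$

We use $z=(q_j,v_j)_{j\le k}$ and $\theta$ as coordinates on the energy level. The passage from laboratory positions to $q_j$ has unit Jacobian, and $dX\,d\dot X=dE\,d\theta$. Hence the Liouville measure is $dz\,d\theta$ on $\Omega_n\times S^1$, where $\Omega_n$ is the set on which (3) is positive. For rigid walls this set is

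$$\Omega=D^k\times\Big\{\mu\sum_j|v_j|^2<1\Big\}.$$

An initial ensemble is any fixed probability density $\rho$ on $\Omega\times S^1$. For finite $n$ it is restricted to $\Omega_n\times S^1$ and normalized. For instance, the particles may start near the center, with an arbitrarily small fixed fraction of the energy. Angular brackets denote ensemble means, and $s=\varepsilon t$ is the slow time.

**Theorem.** *Fix $k\ge1$, $0<\mu\le1/2$, $\gamma>0$, $\beta\ne0$ and $\alpha>\max(0,\beta)$. There is a function $n_0(\varepsilon)$ such that the following holds as $\varepsilon\to0$ with $n_0(\varepsilon)\le n\le\infty$. Let $\rho$ be any initial ensemble, let $h$ be continuous on $[0,1]$, and put*

$$\bar h=k\int_0^1h(a)(1-a)^{k-1}\,da .\tag{4}$$

*(a) The ensemble relaxes:*
$$\lim_{s\to\infty}\lim_{\varepsilon\to0}\langle h(E/H)\rangle_{t=s/\varepsilon}=\bar h .$$

*(b) Relaxation persists in every later time window:*
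$$\lim_{S\to\infty}\limsup_{\varepsilon\to0}\ \sup_{s_0\ge0}\ \frac1S\int_{s_0}^{s_0+S}\big|\langle h(E/H)\rangle_{t=s/\varepsilon}-\bar h\big|\,ds=0 .$$

*(c) The infinite-time average along an individual motion,*
$$\lim_{T\to\infty}\frac1T\int_0^Th(E(t)/H)\,dt,$$
*exists almost surely and converges to $\bar h$ in probability as $\varepsilon\to0$.*

The walls are rigid until the end of Section V. We use the standard fact that the collision map of an impact system is defined almost everywhere and preserves the Liouville flux measure [14].

## III. Collisions with the vibrating wall

Take a boundary point with inward normal $\nu$ and unit tangent $\mathbf t$. Write $v=u\nu+w\mathbf t$, and let $c\ne0$ be the $x$ component of $\nu$. Magnified by $1/\varepsilon$, the wall becomes flat, and $w$ is conserved.

Let $\eta$ be the magnified distance of the particle from the equilibrium position of the wall, so that $\eta\ge c\xi$. Between collisions, $\dot\eta=u$ is constant and $\ddot\xi=-\xi$. At a collision,

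$$u^+=-\lambda u+\sigma p,\quad p^+=\lambda p+\mu\sigma u,\qquad \lambda=\frac{1-\mu c^2}{1+\mu c^2},\quad\sigma=\frac{2c}{1+\mu c^2}.\tag{5}$$

The quantity $I=\xi^2+p^2+\mu u^2$ is conserved. An incoming motion has the form

$$\eta=u(t-T),\qquad \xi=A\cos(t-T+\varphi),\qquad -\sqrt{I/\mu}<u<0 .$$

The whole series of collisions that follows will be called an *encounter*. It is *regular* if the collisions are finite in number and transversal, and the outgoing motion has velocity $u'>0$ and nonzero amplitude. Let $\varphi'$ be the outgoing phase, defined in the same way as $\varphi$. Regular encounters form an open set. On it, the collision times and outgoing data are analytic in $(c,u,A,\varphi)$ by the implicit function theorem.

**Lemma 1.** *Fix $c$ and $I$. Almost every encounter is regular. The map $(u,\varphi)\mapsto(u',\varphi')$ is bijective up to null sets and preserves $|u|\,du\,d\varphi$. For every $u$, some $\varphi$ is regular.*

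*Proof.* The collision section has finite flux measure, and orbits with a tangential collision form a null set. First collisions of incoming orbits have no preimages under the collision map. Therefore those followed by infinitely many collisions form a set whose forward images are disjoint and have equal measure. This set is null.

After the last collision $u'\ge0$, and the cases of zero velocity or amplitude are null. The measure $|u|\,du\,d\varphi$ is the flux through a distant section $\eta=\mathrm{const}$, so it is preserved. Time reversal gives bijectivity.

For the last assertion, let the particle reach the wall at $t=0$, when $c\xi$ is maximal. There is no earlier collision, and (5) gives, for $t>0$,

$$\eta-c\xi=|c|A(1-\cos t)+|u|\,[\lambda t+(1-\lambda)\sin t].$$

Since $\mu\le1/2$, we have $\lambda\ge1/3$, and the bracket is positive. The encounter is thus a single regular collision. ∎

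We also need $u'$ to depend on the phase, however many collisions occur. For this we use Ax's theorem [12]: *if analytic functions $f_1,\dots,f_j$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_j,e^{f_1},\dots,e^{f_j})$ has transcendence degree at least $j+1$ over $\mathbb C$.*

**Lemma 2.** *For fixed $c,u,A$, the function $u'(\varphi)$ is not constant on any interval of regular phases.*

*Proof.* Choose the time origin so that the incoming oscillation is $A\cos t$. Let $t_1<\dots<t_m$ be the collision times, as functions of $\varphi$. The equation $u(t_1-\varphi)=cA\cos t_1$ shows that $t_1$ is not constant.

Now apply (5) formally at arbitrary complex times $\theta_1,\dots,\theta_m$, ignoring the position of the particle. The values $\xi_l,p_l,u_l$ after the $l$th application are trigonometric polynomials in $\theta_1,\dots,\theta_l$, and $\xi_l^2+p_l^2+\mu u_l^2=I$. The value $p^-_{l+1}$ before the next application satisfies

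$$\xi_{l+1}=\xi_l\cos\delta+p_l\sin\delta,\qquad p^-_{l+1}=p_l\cos\delta-\xi_l\sin\delta,\qquad\delta=\theta_{l+1}-\theta_l .$$

If $\mu u_l^2\ne I$, then $1,\xi_{l+1},p^-_{l+1}$ are linearly independent functions of $\theta_{l+1}$, and $u_{l+1}$ takes every complex value. The same holds for the first application. Thus $u_1,u_2,\dots$ can be prescribed successively, provided $\mu u_l^2\neq I$. In particular, none of them is constant.

The actual collision times satisfy

$$u_l\,(t_{l+1}-t_l)=c\,(\xi_{l+1}-\xi_l).\tag{6}$$

We prove by induction on $j$ that $e^{it_1},\dots,e^{it_j}$ are algebraically independent. For $j=m$ this proves the lemma, since $u'=u_m$. The case $j=1$ is clear.

Assume the assertion for some $j<m$, and put $K=\mathbb C(e^{it_1},\dots,e^{it_j})$. Then $t_1,\dots,t_j$ are independent over $\mathbb Q$ modulo constants, and $u_1,\dots,u_j$ are nonzero elements of $K$. By (6), $t_{l+1}-t_l\in K$ for $l<j$, and $t_{j+1}-t_j\in K(e^{it_{j+1}})$. Ax's theorem therefore shows that $t_1$ is transcendental over $K$.

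If $t_1,\dots,t_{j+1}$ are independent over $\mathbb Q$ modulo constants, Ax's theorem completes the step, because their field is generated by $t_1$ and the $j+1$ exponentials. Otherwise,

$$t_{j+1}-t_j=\kappa+r_0t_1+\sum_{l<j}r_l(t_{l+1}-t_l)$$

with constant $\kappa$ and rational $r_l$. Then $e^{it_{j+1}}$, and hence $t_{j+1}-t_j$, is algebraic over $K$. This forces $r_0=0$. Substitution in (6) gives

$$u_j\Big(\kappa+c\sum_{l<j}r_l\frac{\xi_{l+1}-\xi_l}{u_l}\Big)=c\,[\xi_j(\cos\delta-1)+p_j\sin\delta],\quad \delta=\kappa+\sum_{l<j}r_l(\theta_{l+1}-\theta_l),\tag{7}$$

at $\theta_l=t_l(\varphi)$. Both sides are rational in $e^{i\theta_l/d}$, where $d$ is a common denominator of the $r_l$. By algebraic independence, (7) is an identity in $\theta_1,\dots,\theta_j$.

Suppose $r_l\ne0$ for some $l\geq1$. Choose complex times at which $u_l=0$, the other $u_i$ with $i\le j$ are nonzero, and $\xi_{l+1}\ne\xi_l$. Near this point the left side of (7) is unbounded, while the right side is entire. Hence all $r_l$ vanish, and $\delta=\kappa=t_{j+1}-t_j>0$.

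By (5), $u_j$ and $p_j$ are combinations of $1$ and $p_j^-$ as functions of $\theta_j$. Comparing the coefficients of $\xi_j$ in (7) gives $\cos\kappa=1$. Then (7) reads $\kappa u_j\equiv0$, a contradiction. ∎

**Lemma 3.** *Fix $c$ and $I$. If $F_-(u)=F_+(u')$ for almost all $(u,\varphi)$, then $F_-$ and $F_+$ equal the same constant almost everywhere.*

*Proof.* For every $u$, Lemmas 1 and 2 provide a regular phase with $\partial u'/\partial\varphi\ne0$. Near it, $(u,u')$ are coordinates, so $F_-$ is almost everywhere constant near $u$. Hence it is constant on the whole interval. Bijectivity gives the assertion for $F_+$. ∎

## IV. Analogy with random billiards

The walls $y=\pm1$ are parallel to the motion of the container and exchange no energy with it. We remove them by reflecting $D$ and identifying $y$ modulo 4. The rigid dynamics lifts to the resulting domain on a cylinder, still denoted by $D$. Its boundary consists of four parabolic arcs. A chord is *regular* if its interior lies in $D$ and its ends are transversal and are not corners.

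Define a Markov process $Z_s$ on $\Omega$ as follows. Particles move freely, $dq_j/ds=v_j$. When one reaches $\partial D$, its component $w$ is kept and $u$ is replaced by $u'(u,\varphi)$. Here $A^2=1-\mu\sum|v_j|^2$, and $\varphi$ is a fresh uniform phase. One phase governs the whole encounter, whereas in [6] a new phase is drawn at each repeated collision.

Flights and encounters preserve the finite flux measure, by Lemma 1. Under that measure, the times between encounters form a positive stationary sequence, so their sum diverges. The process is therefore defined for all times and preserves the uniform measure on $\Omega$. Let $P_s$ be its semigroup on $L^2(\Omega)$.

Call a step *good* if only one particle arrives, $c\ne0$, the encounter and outgoing chord are regular, and the next flight time $\tau$ of that particle satisfies $\partial\tau/\partial\varphi\ne0$.

Almost all steps are good. Only the last condition needs comment. A flight from a fixed boundary point $b$ ends at $b+\tau(w\mathbf t+u'\nu)$. If $\tau$ were constant on an interval of $u'$, this end would trace a straight piece of $\partial D$, and there is none. By analyticity, $\partial\tau/\partial u'\ne0$ almost everywhere. Lemmas 1 and 2 then give $\partial\tau/\partial\varphi\ne0$ almost everywhere.

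The next lemma replaces chaos of the static billiard. Boundary points are labelled by arc length.

**Lemma 4.** *Let $G(b,w,s)$ be bounded and measurable on $\partial D\times(-r,r)\times(-\infty,0)$. Suppose it takes equal values at the two ends of almost every flight of one particle with speed less than $r$. Then $G$ is almost everywhere constant.*

*Proof.* Consider flights from $(b,w,s)$ to $(b',w',s')$ with $w,w'\ne0$. After a rigid motion of the plane, the initial arc is $\Pi(y)=(\beta y^2,y)$. Let $\mathbf d$ be the chord vector. Let $\mathbf t'$, $\nu'$, $\kappa'$ be the tangent, normal and curvature at $b'$. Define polynomials in $y$ by

$$N=\mathbf d\cdot\Pi_y,\qquad Q=\mathbf d\cdot\mathbf t',\qquad M=\Pi_y\cdot\mathbf t',\qquad R=1+\kappa'\,\mathbf d\cdot\nu' .$$

Here $\deg N=3$ and $1\le\deg Q\le2$. Moreover, $w|\Pi_y|=N/(s'-s)$ and $w'=Q/(s'-s)$.

Moving $b'$ with $(b,w,s)$ fixed moves $(b',w',s')$ in the direction

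$$\mathbf Y=\Big(1,\ w'\Big(\frac RQ-\frac MN\Big),\ \frac{QM}{w'N}\Big).\tag{8}$$

Use $(b',w',s',y)$ as coordinates on flights. The hypothesis implies $\mathbf Y\cdot\nabla G=0$ in the sense of distributions, for almost every admissible $y$, and hence for each by continuity. If the components of (8) are linearly independent functions of $y$, three values of $y$ give $\nabla G=0$ near $(b',w',s')$.

A linear relation between these components has the form

$$(a_1Q+a_2R)\,N=QM\,(a_2-a_3Q).\tag{9}$$

We show that it is trivial for all but finitely many $b'$ on a given arc.

*Different parabolas.* A common root of $N$ and $M$ means that the tangent at $b'$ is normal to $\Pi$. A common root of $N$ and $Q$ means that $b'$ lies on $\Pi$, or that its normal is also normal to $\Pi$. Each case occurs for only finitely many $b'$. Indeed, the tangents and the normals of a parabola form irreducible algebraic families of lines, and two such families with infinitely many common members have the same envelope. The envelope of the normals is a cuspidal cubic, which determines the parabola.

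For the remaining $b'$, $N$ is coprime to $QM$, so it divides $a_2-a_3Q$. Comparing degrees gives $a_2=a_3=0$, and then $a_1=0$.

*The same parabola.* Write $b'=\Pi(y')$. Up to nonzero constant factors,

$$N=(y'-y)N_1,\qquad N_1=2\beta^2y(y+y')+1,$$
$$Q=(y'-y)[2\beta^2y'(y+y')+1],\qquad M=4\beta^2yy'+1 .$$

Substituting the roots of $Q$ and $M$ shows that $N_1$ is coprime to $QM$. Thus $N_1$ divides $a_2-a_3Q$. If $a_3\ne0$, the quadratics $N_1$ and $Q$ have the same axis of symmetry, which requires $2\beta^2y'^2=1$. Apart from these points, (9) is again trivial.

For each non-corner $b'$ and each $0<|w'|<r$, an interval of incoming directions is available. We have therefore proved local constancy of $G$ when $w'\ne0$ and $b'$ avoids a countable set.

Local constancy passes from the beginning of a regular flight to its end. For an exceptional non-corner $b'$, choose an incoming flight that begins at a nonexceptional point with $w\ne0$. For $w'=0$, use the normal chord. By the finiteness statements above, for all but countably many $b'$ this chord is regular and has $w\neq0$ at its other end. Hence $G$ equals one constant on each arc.

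Finally, lines that meet a corner or a tangency at both ends of a chord form a countable family. Take $q\in D$ outside these lines, and rotate a chord through $q$, omitting the vertical direction on the cylinder. At each moment at least one end moves continuously along a single arc. Thus all arcs visible from $q$ carry the same constant. Nearby points see a common arc, and $D$ is connected, so all the constants agree. ∎

**Proposition 5.** *For bounded $f$ on $\Omega$, $P_sf$ converges weakly to the mean of $f$ as $s\to\infty$.*

*Proof.* We start with Foguel's argument for contractions [15]. For every $a>0$,

$$\big((1-P_a^*P_a)P_sf,\ P_sf\big)=\|P_sf\|^2-\|P_{s+a}f\|^2\to0 .$$

By weak lower semicontinuity, every weak limit point $f^*$ satisfies $\|P_af^*\|=\|f^*\|$ for all $a$. It suffices to show that $f^*$ is constant.

Put $F(z,s)=P_{-s}f^*(z)$ for $s<0$. For the stationary process, $F(Z_s,s)$ is the conditional expectation of $f^*(Z_0)$ given $Z_s$, and it has the same norm. Therefore

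$$F(Z_s,s)=f^*(Z_0)\quad\text{almost surely}.\tag{10}$$

Considering time intervals without encounters, we may take $F$ constant along the joint free flights. It then has incoming and outgoing boundary values $F_\mp$. Intervals with one encounter give $F_-(u)=F_+(u')$ almost everywhere, with all other variables fixed. By Lemma 3, both values are equal and independent of the normal velocity.

In particular, $F$ is unchanged by specular reflection. Thus $F(z,s)=\tilde F(B^{-s}z)$ almost everywhere, where $B^s$ is the billiard flow of $k$ independent particles in the fixed domain $D$.

Fix the arguments of $\tilde F$ belonging to particles $2,\dots,k$. For almost every such choice, the boundary values for particle 1 satisfy Lemma 4, with $r^2=1/\mu-\sum_{j>1}|v_j|^2$. Hence $\tilde F$ does not depend on particle 1. The same applies to each particle. Since $\Omega$ is open and connected, $\tilde F$ is constant, and (10) finishes the proof. ∎

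## V. Phase instability and stochasticity

A change of the collision phase is amplified by a factor of order $1/\varepsilon$ during the next flight. We now show that this produces the independent phases of Section IV.

**Proposition 6.** *For any initial ensemble $\rho$, the finite-dimensional distributions of $z(s/\varepsilon)$ converge, as $\varepsilon\to0$, to those of $Z_s$ with initial density $\int\rho\,d\theta$.*

*Proof.* Between encounters, the laboratory position of particle $j$ and the displacement of the container are

$$b_j+\varepsilon v_j(t-T_j),\qquad \xi=A\cos(t+\psi).$$

Here $b_j$ is the point where the particle's line next meets the equilibrium boundary. Call $(\varepsilon T_j,b_j,v_j)_{j\le k}$ the *schedule*. The random billiard has schedules of the same kind, with arrival times $s_j$.

A *patch* is a family of motions in free flight, parametrized by $(T_1,\dots,T_k)$ in a cube of side $2\pi$. It carries the uniform probability, and $b_j,v_j,\psi$ are $C^1$ functions on the cube.

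Consider a state of the random billiard at time $s_0$, with all particles inside $D$ on regular chords. Patches started at $t=s_0/\varepsilon$ *converge* to this state if their schedules converge uniformly to its schedule and the derivatives of $b_j,v_j,\psi$ tend uniformly to zero. Call the state *admissible* if almost surely all subsequent steps are good. Almost every state is admissible, and from an admissible state almost every phase leads to admissible states.

We prove the following by induction on $m$.

*For patches converging to an admissible state, the motion begins with $m$ separate encounters with probability tending to one, and the joint law of the successive schedules converges to that of the random billiard.*

The case $m=0$ is immediate. For the induction step, let particle 1 arrive first, at $s_1$. Put $\varphi=T_1+\psi_c$ modulo $2\pi$, where $\psi_c$ is the value of $\psi$ at the center of the cube. This variable is uniform, and it differs from the true phase by $o(1)$ in $C^1$.

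It suffices to argue along subsequences, so we may assume that the ends of the range of $T_1$ converge to one point of the phase circle. Let $J$ be a compact interval of good phases that avoids this point.

For $\varphi\in J$, the flat-wall encounter occupies a bounded interval of $t-T_1$. On the corresponding bounded region, the magnified curved wall differs from the flat one by $O(\varepsilon)$ in $C^2$, jointly with the parameters. The collisions are transversal. By the implicit function theorem, the outgoing magnified position, velocity and increment of $\psi$ therefore differ from their flat-wall values by $O(\varepsilon)$ in $C^1$. Regularity of the chords excludes other collisions until the next scheduled encounter. Consequently,

$$\varepsilon T_1^+=s_1+\tau(\varphi)+o(1),\qquad (b_1^+,v_1^+,\psi^+-\psi)=\Gamma(\varphi)+o(1).\tag{11}$$

Here $\tau$ and the smooth function $\Gamma$ come from the flat-wall encounter and the following flight. The errors are small in $C^1$ with respect to $(\varphi,T_2,\dots,T_k)$. The entries of the other particles do not change.

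Since $\tau'\ne0$ on $J$, we can use $(T_1^+,T_2,\dots,T_k)$ as new coordinates. Then

$$\frac{\partial\varphi}{\partial T_1^+}=\frac{\varepsilon\,(1+o(1))}{\tau'(\varphi)},\qquad \frac{\partial\varphi}{\partial T_j}=o(1)\quad(j\ge2).\tag{12}$$

Divide the $T_1^+$ axis into intervals of length $2\pi$, keeping the ranges of $T_2,\dots,T_k$. Fix a point of the original cube with phase $\varphi_*$ interior to $J$, and take the new cube containing its image.

For small $\varepsilon$, (11) and (12) show that this cube lies entirely in the image, and that $\varphi=\varphi_*+o(1)$ on it. They also show that all the new data have derivatives $o(1)$, and that the conditional density is uniform up to a factor $1+o(1)$. Restarted at a slow time slightly greater than $s_1$, these cubes are therefore patches converging to the state that the random billiard reaches with phase $\varphi_*$.

For almost every $\varphi_*$, the induction hypothesis applies to them. Intervals such as $J$ cover almost every phase. Dominated convergence, applied to conditional expectations of bounded continuous functions of the schedules, completes the induction.

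It remains to divide the initial ensemble into patches. By approximation in $L^1$, assume that $\rho$ is continuous and compactly supported among states with regular chords. Laboratory positions differ from $q_j$ by an $O(\varepsilon)$ shift of unit Jacobian. Hence the density in the variables $(\varepsilon T_j,b_j,v_j,\psi)$ converges uniformly to a continuous limit.

Fix $b_j,v_j,\psi$ and divide the $T$ space into cubes of side $2\pi$. Replacing the density by a constant on each cube makes an error $o(1)$ in $L^1$. The induction statement and dominated convergence then give convergence of any finite number of schedules. Almost surely, the limit has finitely many encounters in bounded time, and none at any prescribed time. The proposition follows. ∎

We now return to the original domain and to soft walls. Their approximation by impacts is well known [16], and we give the short argument for (2).

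Fix $\varepsilon$. In bounded time, almost every rigid motion has finitely many collisions, which are transversal, nonsimultaneous and away from corners. Away from the walls, the force in (2) is exponentially small in $n$. Near a collision,

$$V=\frac{\gamma}{2n}\,g^{2n},\qquad g=|x|/W(y)\ \text{ or }\ g=|y|,$$

up to terms exponentially small in $C^1$.

Work in the mass metric on configuration space, and put $v_\perp=\dot g/|\nabla g|$. The energy bounds all velocities, and the steep force is parallel to $\nabla g$. Thus the tangential velocity and the normal energy $v_\perp^2/2+\gamma g^{2n}/(2n)$ have time derivatives bounded uniformly in $n$.

Where the potential exceeds half the normal energy, the steep force is at least of order $n$. The motion spends time $O(1/n)$ there and turns once. Elsewhere $|v_\perp|$ is bounded below. Hence the layer $g>1-\delta$ is entered and left within time $O(\delta)+o(1)$, with elastic reflection to the same accuracy. Letting $n\to\infty$ and then $\delta\to0$, we see that the soft motion converges to the rigid one, uniformly away from collision times.

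Also, the indicator of $\Omega_n$ tends to that of $\Omega$ in $L^1$. By invariance, the measure of rigid motions that collide within time $\delta$ of a given $t$ is $O(\delta)$, uniformly in $t$. We can therefore choose $n_0(\varepsilon)$ so that, for $n\ge n_0(\varepsilon)$:

- $\Omega_n$ and $\Omega$ differ by a set of measure less than $\varepsilon$;
- for each $0\le t\le\varepsilon^{-2}$, the soft and rigid values of $(z,A)$ agree within $\varepsilon$, except on a set of initial states of measure less than $\varepsilon$.

With this choice, Proposition 6 holds for soft walls as well, with $A^2$ converging jointly to $1-\mu\sum|v_j|^2$.

## VI. Recurrence and irreversibility

We now prove the Theorem. Under the uniform measure on $\Omega$, the velocities fill a ball of dimension $2k$. The probability that $A^2\ge a$ is therefore $(1-a)^k$, and (4) is the mean of $h(A^2)$. Propositions 5 and 6 give (a).

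Put $f=h(A^2)-\bar h$. Let $U_s$ be the unitary group of the Hamiltonian flow in slow time, acting on $L^2$ of the normalized Liouville measure. Define $C_\varepsilon(s)=(f,U_sf)$. Proposition 6 gives $C_\varepsilon(s)\to(f,P_sf)$ for each $s\ge0$. By Proposition 5, this limit tends to zero as $s\to\infty$.

For any measurable $\chi$ with $|\chi|\le1$, unitarity gives

$$\Big\|\frac1S\int_{s_0}^{s_0+S}\chi(s)\,U_sf\,ds\Big\|^2\le\frac2S\int_0^S|C_\varepsilon(s)|\,ds=:\Delta(\varepsilon,S)^2 .\tag{13}$$

The right side does not depend on $s_0$. By dominated convergence,

$$\lim_{S\to\infty}\lim_{\varepsilon\to0}\Delta(\varepsilon,S)=0 .$$

Suppose first that $\rho$ is bounded. Take $\chi(s)$ to be the sign of $(\rho,U_sf)$. By (13), the window average in (b) is at most $\|\rho\|\Delta(\varepsilon,S)$, for every $s_0$. This proves (b).

By the ergodic theorem, the infinite-time average $f_\infty$ exists almost everywhere and is the orthogonal projection of $f$ onto the invariant functions. It is also the projection of every finite-time average of $f$. Thus $\|f_\infty\|\le\Delta(\varepsilon,S)$ for every $S$. Hence $\|f_\infty\|\to0$ as $\varepsilon\to0$, which proves (c).

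Since $f$ is bounded, approximation of $\rho$ in $L^1$ extends both conclusions to all ensembles. ∎

Taking $h(a)=a$, and then approximating step functions, we obtain the limiting values

$$\text{mean of }E/H=\frac1{k+1},\qquad \text{fraction of time with }E\ge aH=(1-a)^k .\tag{14}$$

The second formula measures Poincaré recurrence. With five particles, for example, the container keeps one sixth of the energy on average. It holds half or more for only $1/32$ of the time. These values depend on neither the particle mass nor the curvature, and the improvement with $k$ agrees with the trend reported in [3].

The time scale $1/\varepsilon$ is sharp, since by Proposition 6 no energy is transferred in times $o(1/\varepsilon)$. On this scale the process also has a definite direction. The limiting density $\rho_s$ evolves by a Markov semigroup that preserves the uniform measure, so Jensen's inequality shows that $\int\Phi(\rho_s)\,dz$ is nonincreasing for every convex $\Phi$.

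## VII. Generalizations

After unfolding, the proof for rigid walls used only that $D$ is connected, has finite area, and is bounded by finitely many parabolic arcs. The Theorem therefore holds for every bounded rigid container of this kind, with the arcs in any orientation. This includes the rigid limit of the symmetric well of [3], whenever its central cell is bounded.

The condition $\beta\ne0$ cannot be dropped. In a rigid rectangle each $|\dot y_j|$ is conserved. An ensemble with almost all its energy in vertical motion then keeps $E/H$ near zero forever, contrary to (14). Thus, for small amplitudes, flat side walls are the only exception in the family of contours (2). In particular, the sink also works for curvatures at which the axial orbit of the static billiard is stable.

## VIII. Conclusions

At small amplitudes and with steep walls, the model (1) is an energy sink already with one particle, that is, with three degrees of freedom. The particles absorb on average the fraction $k/(k+1)$ of the total energy, and this balance holds in the infinite-time average for most motions. The mechanism is the amplification of collision phases during long flights. Curvature then lets the resulting random billiard explore the whole energy level. Convergence rates, an explicit bound for $n_0(\varepsilon)$, and amplitudes comparable to the size of the container remain open.
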